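\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Algorithm}{Algorithm}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sigmax}{\sigma_{\mathrm{max}}}
\newcommand{\sigsum}{\sigma_{\mathrm{sum}}}

\title{Heteroskedastic PCA: A Short and Elementary Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the error bound of Zhang, Cai and Wu
for HeteroPCA under the generalized spiked covariance model, and for their
deterministic robust $\sin\Theta$ theorem. The iteration is controlled by one
inequality between quadratic forms on the kernel of the signal matrix. All random
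terms are reduced to the covariance bound for isotropic vectors by a block argument
of Cohen, Nelson and Woodruff. The only results quoted are Weyl's inequality and
textbook facts on scalar sub-Gaussian variables and nets.
\end{abstract}

\section{Introduction}

Principal component analysis (PCA) estimates a low-dimensional signal subspace by
the leading eigenvectors of a sample covariance matrix. Noise with the same variance
in every coordinate leaves the population eigenvectors unchanged. Noise with unequal
variances does not, and PCA can then be inconsistent. A standard description of this
situation is the generalized spiked covariance model
\begin{equation}\label{eq:model}
\begin{gathered}
Y=X+\varepsilon\in\bbR^p,\qquad \bbE X=\mu,\qquad \mathrm{Cov}(X)=U\Lambda U^\top,\\
\bbE\varepsilon_i=0,\qquad \mathrm{Var}(\varepsilon_i)=\sigma_i^2,\qquad
X,\varepsilon_1,\ldots,\varepsilon_p\ \text{independent}.
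\end{gathered}
\end{equation}
Here $U\in\bbR^{p\times r}$ has orthonormal columns and $\Lambda$ is diagonal and
positive definite. The column space of $U$ is to be estimated from i.i.d.\ copies
$Y_1,\ldots,Y_n$, through
$\widehat\Sigma=(n-1)^{-1}\sum_k(Y_k-\bar Y)(Y_k-\bar Y)^\top$.

\subsection{Heteroskedastic PCA}

The bias of $\widehat\Sigma$ lies on its diagonal. Zhang, Cai and Wu \cite{ZCW}
proposed HeteroPCA, which discards that diagonal and repeatedly refills it from a
rank-$r$ approximation. Their main theorem \cite[Theorem 1]{ZCW} bounds the expected
error at the minimax rate, with no logarithmic factor.

Their proof has a deterministic and a probabilistic half. The first
\cite[Theorem 3]{ZCW} splits the error of an iterate into several terms, estimates
them with lemmas on masked projections and perturbed singular subspaces, and solves
a quadratic recursion. The second uses a heteroskedastic Wishart inequality, proved
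by the moment method in a separate paper \cite{CHZ}. It also needs a lemma on
projected noise matrices, estimates for the sample means, and the classical
covariance bound for isotropic vectors.

In this paper both halves are replaced.
\begin{itemize}[leftmargin=*]
\item The deterministic half uses no auxiliary lemma. On the kernel of the signal,
an iterate acts exactly as its error $F$ does, so its rank-$r$ truncation is
dominated there by a multiple of $F^2$. This one comparison bounds both the subspace
error and the next diagonal error.
\item The probabilistic half keeps only the classical isotropic bound, which we also
prove. Once the noise coordinates are sorted and cut into blocks, that bound handles
the noise term, the cross term and the centering together.
\end{itemize}

\subsection{Related Literature}

Bing, Ning and Xu \cite{BNX} adapted the deterministic argument of \cite{ZCW} to the
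Frobenius norm. Entrywise bounds and distributional theory for HeteroPCA were
developed in \cite{ALP,YCF}. Zhou and Chen \cite{ZC} removed the dependence on the
condition number by modifying the algorithm, with logarithmic factors in the rate.
These works aim at conclusions different from the one considered here.

The concentration bounds that we need are known. Bounds for sample covariances in
terms of effective rank were proved by generic chaining in \cite{KL} and by a
variational principle in \cite{Zhi}. Chen and Sanz-Alonso \cite{CS} treat
cross-covariances, again through chaining. We use none of these results. We borrow
instead a device from approximate matrix multiplication, due to Cohen, Nelson and
Woodruff \cite[Section 2.1]{CNW}: sort the directions by size, form blocks of equal
length, and add the squared norms of the blocks. Step 2 in Section \ref{sec:proof1}
is their argument, with the signal as one extra block and the block length capped
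at $n$.

The first inequality in \eqref{eq:kernel} below is a form of the Davis--Kahan
residual bound \cite{DK}. The overall plan, in which a deterministic theorem is
applied with the sample covariance of the signal as its target, is that of
\cite{ZCW}. Our contribution is the direct control of the diagonal in Section
\ref{sec:proof2}, and the observation that the block device supplies all the
remaining estimates.

\subsection{Organization of the Paper}

Section \ref{sec:main} fixes notation, recalls the algorithm, states the two theorems
and outlines their proofs. Section \ref{sec:discussion} comments on their scope.
Complete proofs are in Section \ref{sec:proofs}, and the one technical lemma is in
Appendix \ref{sec:lemma}.

\section{Error Bounds for Heteroskedastic Principal Component Analysis}\label{sec:main}

\subsection{Notation and Preliminaries}

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\lambda_k(A)$ for the
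$k$th largest singular value of $A$. The diagonal part of a square matrix is $D(A)$,
and $\Delta(A)=A-D(A)$. Since $\|D(A)\|\le\|A\|$, we have $\|\Delta(A)\|\le2\|A\|$.
For $p\times r$ matrices $U,\widehat U$ with orthonormal columns, set
\[
I(U)=\frac pr\max_i\|U^\top e_i\|^2,\qquad
\|\sin\Theta(\widehat U,U)\|=\max_{\|x\|\le1,\ U^\top x=0}\|\widehat U^\top x\|.
\]
Both quantities depend only on column spaces. Let
$\|z\|_{\psi_2}=\sup_{q\ge1}q^{-1/2}(\bbE|z|^q)^{1/q}$. A random vector $w$ is
\emph{isotropic $K$-sub-Gaussian} if it is centered, has identity covariance, and
$\|v^\top w\|_{\psi_2}\le K$ for all unit vectors $v$. The positive constants
$C,c$, and those implicit in $\lesssim$, depend only on $K$ and may change from line
to line.

Besides Weyl's inequality $|\lambda_k(A)-\lambda_k(B)|\le\|A-B\|$, we use three
standard facts \cite[Section 5.2]{Ver}.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
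\item Independent centered variables satisfy
$\|\sum_kz_k\|_{\psi_2}^2\le C\sum_k\|z_k\|_{\psi_2}^2$.
\item (Bernstein.) If $z_1,\ldots,z_n$ are independent, $\bbE z_k^2=1$ and
$\|z_k\|_{\psi_2}\le K$, then for all $x>0$,
\[
\bbP\Big(\Big|\sum_k(z_k^2-1)\Big|>x\Big)\le2\exp\{-c\min(x^2/n,\,x)\}.
\]
\item There is a set of at most $9^q$ unit vectors $v\in\bbR^q$ such that
$\|A\|\le2\max_v|v^\top Av|$ for every symmetric $q\times q$ matrix $A$.
\end{enumerate}

\subsection{The HeteroPCA Algorithm}

\begin{Algorithm}[HeteroPCA \cite{ZCW}]\label{al}
Given a symmetric matrix $N$ and a rank $r$, put $N^{(0)}=\Delta(N)$. For
$t=0,1,\ldots$, let $\widetilde N^{(t)}$ be the rank-$r$ truncated SVD of $N^{(t)}$,
let $\widehat U^{(t)}$ hold its $r$ left singular vectors, and set
\[
N^{(t+1)}=\Delta(N)+D(\widetilde N^{(t)}).
\]
After $T$ iterations the output is $\widehat U=\widehat U^{(T)}$. Ties are broken by
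any fixed measurable rule.
\end{Algorithm}

\subsection{Theoretical Analysis}

Write
\[
\sigsum^2=\sum_i\sigma_i^2,\qquad \sigmax=\max_i\sigma_i>0,\qquad
\lambda=\lambda_r(\Lambda),\qquad \kappa=\|\Lambda\|/\lambda,
\]
and define the rate
\[
\mathcal R=\frac1{\sqrt n}\left(\sqrt\kappa\,\frac{\sigsum+\sqrt r\,\sigmax}{\sqrt\lambda}
+\frac{\sigsum\sigmax}{\lambda}\right).
\]

\begin{Theorem}[Upper bound for HeteroPCA]\label{th:pca}
In model \eqref{eq:model}, suppose that $\Lambda^{-1/2}U^\top(X-\mu)$ is isotropic
$K$-sub-Gaussian and that $\|\varepsilon_i\|_{\psi_2}\le K\sigma_i$ for all $i$.
There are constants $C_1,C,c>0$, depending only on $K$, with the following property.
If $\kappa I(U)\le10^{-6}p/r$ and $n\ge C_1r$, then Algorithm \ref{al} with input
$\widehat\Sigma$ satisfies, for every $T\ge0$,
\begin{equation}\label{eq:general}
\bbE\|\sin\Theta(\widehat U,U)\|\le C\mathcal R+4e^{-cn}+3^{-T}.
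\end{equation}
If also $n\ge C_1\log(\lambda/\sigsum^2)$ and
$T\ge\frac12\log(n\lambda/\sigsum^2)$, then
\begin{equation}\label{eq:main}
\bbE\|\sin\Theta(\widehat U,U)\|\le(C\mathcal R)\wedge1.
\end{equation}
\end{Theorem}

When $\kappa\le C_0$, the bound \eqref{eq:main} is \cite[Theorem 1]{ZCW}, with
incoherence constant $c_I=10^{-6}/C_0$.

\begin{Remark}[The sample size condition]
The arXiv statement in \cite{ZCW} joins the two lower bounds on $n$ by a minimum.
The proof there needs both, with a large constant, and this is how we have stated the
theorem. The version with a minimum is false, as the following example shows.

Take $r=1$, an even $p\ge10^6$, standard Gaussian noise, and
$X=\sqrt\lambda\,\gamma u$. Here $\gamma=0$ with probability $1-\alpha$, and
$\gamma=\pm\alpha^{-1/2}$ with probability $\alpha/2$ each, where $0<\alpha<1$. Let
$u$ be one of two orthogonal vectors with entries $\pm p^{-1/2}$. The losses of any
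estimate against these two vectors sum to at least $1$, and with probability
$(1-\alpha)^n$ the sample is pure noise. So one choice of $u$ has risk at least
$(1-\alpha)^n/2$. Yet $\mathcal R\to0$ as $\lambda\to\infty$ with $n$ fixed.

The example also shows that $C_1$ must depend on $K$. For
$n=\lceil C_1\log(\lambda/\sigsum^2)\rceil$ and large $\lambda$, the rate
$\mathcal R$ is $O(e^{-n/(2C_1)})$, which is $o((1-\alpha)^n)$ if $\alpha$ is small.
\end{Remark}

\subsection{A Deterministic Robust Perturbation Bound}

The next theorem involves no randomness. Its matrices need not be positive
semidefinite, and the diagonal of the perturbation is arbitrary.

\begin{Theorem}[Robust $\sin\Theta$ theorem]\label{th:det}
Let $N=M+Z$, where $M$ and $Z$ are symmetric $p\times p$ matrices and $M$ has rank
$r$. Let $U$ be an orthonormal basis of the column space of $M$, and suppose that
\[
\beta:=\frac rp\,I(U)\,\frac{\|M\|}{\lambda_r(M)}\le\frac1{400^2}.
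\]
Then Algorithm \ref{al} with input $N$ satisfies, for every $t\ge0$,
\begin{equation}\label{eq:det}
\|\sin\Theta(\widehat U^{(t)},U)\|\le\frac{4\|\Delta(Z)\|}{\lambda_r(M)}+2\beta\,3^{-t}.
\end{equation}
In particular, the error is at most $5\|\Delta(Z)\|/\lambda_r(M)$ once
$t\ge\log(\lambda_r(M)/\|\Delta(Z)\|)$.
\end{Theorem}

\begin{Remark}
Since $2\beta\,3^{-t}\le2^{-(t+3)}$, this contains \cite[Theorem 3]{ZCW}, including
its explicit constants. The induction in \cite{ZCW} assumes
$\|\Delta(Z)\|\le\lambda_r(M)/64$, whereas the inequality is nontrivial up to
$\lambda_r(M)/4$. The proof below covers the whole range.
\end{Remark}

\subsection{Proof Sketches}

For Theorem \ref{th:det}, scale so that $\lambda_r(M)=1$. Let $\delta$ and $d$ be the
norms of the off-diagonal and diagonal parts of $F=N^{(t)}-M$. On $\ker M$, the
quadratic form of $\widetilde N^{(t)}-M$ is bounded by a multiple of that of $F^2$.
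Incoherence says that each coordinate vector is close to $\ker M$. The new diagonal
error at $i$ is therefore at most a multiple of $(F^2)_{ii}\le\delta^2+d^2$, plus a
small multiple of $\delta+d$. Hence $d$ contracts to the level $\delta$.

For Theorem \ref{th:pca}, sort the noise variances and cut them into blocks of length
$m\approx\sigsum^2/\sigmax^2$. The largest variances of the blocks then sum to
$O(\sigmax^2)$. Adding isotropic bounds over pairs of blocks thus costs only a
constant factor, however large $p$ is.

\section{Discussion}\label{sec:discussion}

Independence in \eqref{eq:model} is used only to check that the standardized signal
and noise form an isotropic sub-Gaussian vector. Theorem \ref{th:pca} therefore holds
under that weaker assumption, which allows noise coordinates that are uncorrelated
but dependent on each other and on the signal.

Theorem \ref{th:det} can replace \cite[Theorem 3]{ZCW} in the applications of that
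paper to matrix denoising, Poisson PCA and incomplete data. Those applications need
their own concentration inequalities, which we have not revisited. Nor do we treat
the minimax lower bound or the extension to off-diagonal corruption
\cite[Theorems 2 and 7]{ZCW}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:pca}}\label{sec:proof1}

We use Theorem \ref{th:det} and Lemma \ref{lm:iso}, whose proofs are independent of
this subsection. Take $C_1\ge2$, so that $n\ge2$ and $n\ge r$.

\medskip\noindent\textbf{Step 1.} We express the perturbation through one isotropic
sample covariance matrix. Put
\[
\gamma=\Lambda^{-1/2}U^\top(X-\mu),\qquad \xi_i=\varepsilon_i/\sigma_i,\qquad
\Psi=\mathrm{diag}(\sigma_1,\ldots,\sigma_p),
\]
where $\xi_i$ is an independent random sign if $\sigma_i=0$. Then
$Y=\mu+U\Lambda^{1/2}\gamma+\Psi\xi$ almost surely. By (F1), the vector
$w=(\gamma,\xi)\in\bbR^{r+p}$ is isotropic $C$-sub-Gaussian. Let $S$ be the sample
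covariance matrix of $w_1,\ldots,w_n$, centered and normalized like $\widehat\Sigma$,
and let $G=S-I$. Define
\[
M=U\Lambda^{1/2}S_{\gamma\gamma}\Lambda^{1/2}U^\top,\qquad Z=\widehat\Sigma-M.
\]
Expanding $\widehat\Sigma=[U\Lambda^{1/2}\ \ \Psi]\,S\,[U\Lambda^{1/2}\ \ \Psi]^\top$
gives
\[
Z-\Psi^2=U\Lambda^{1/2}G_{\gamma\xi}\Psi+(U\Lambda^{1/2}G_{\gamma\xi}\Psi)^\top
+\Psi G_{\xi\xi}\Psi.
\]
As $\Psi^2$ is diagonal,
\begin{equation}\label{eq:split}
\|\Delta(Z)\|\le2\|Z-\Psi^2\|
\le4\sqrt{\kappa\lambda}\,\|G_{\gamma\xi}\Psi\|+2\|\Psi G_{\xi\xi}\Psi\|.
\end{equation}

\medskip\noindent\textbf{Step 2.} We bound the two terms by the block argument of
\cite{CNW}. Relabel the coordinates so that $\sigma_1\ge\cdots\ge\sigma_p$, and set
\[
m=n\wedge\lfloor\sigsum^2/\sigmax^2\rfloor\ge1.
\]
Cut the coordinates of $\xi$ into consecutive blocks $1,2,\ldots$ of length $m$, the
last possibly shorter. Call the coordinates of $\gamma$ block $0$. For $j\ge1$ let
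$\tau_j$ be the largest $\sigma_i$ in block $j$. For $j\ge2$, $\tau_j^2$ is at most
the average variance in block $j-1$, so
\[
\rho^2:=\sum_{j\ge1}\tau_j^2\le\sigmax^2+\sigsum^2/m.
\]
By the choice of $m$, and since $\lfloor x\rfloor\ge x/2$ for $x\ge1$,
\begin{equation}\label{eq:rho}
m\rho^2\le2\sigsum^2,\qquad \rho^2\le3\sigmax^2+\sigsum^2/n.
\end{equation}

Any block matrix satisfies $\|A\|^2\le\sum_{j,l}\|A_{jl}\|^2$, by the Cauchy--Schwarz
inequality applied to $x^\top Ay\le\sum_{j,l}\|A_{jl}\|\|x_j\|\|y_l\|$. The block
$G_{jl}$ lies in the principal submatrix of $G$ on the union of blocks $j$ and $l$.
That submatrix has at most $2n$ rows, so Lemma \ref{lm:iso} applies to it. For
$j,l\ge1$ we obtain $\bbE\|G_{0j}\|^2\lesssim(r+m)/n$ and
$\bbE\|G_{jl}\|^2\lesssim m/n$. With \eqref{eq:rho} and $r\le n$, this gives
\begin{align*}
\bbE\|G_{\gamma\xi}\Psi\|^2
&\le\sum_{j\ge1}\tau_j^2\,\bbE\|G_{0j}\|^2
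\lesssim\frac{\rho^2(r+m)}n
\lesssim\frac{\sigsum^2+r\sigmax^2}n,\\
\bbE\|\Psi G_{\xi\xi}\Psi\|^2
&\le\sum_{j,l\ge1}\tau_j^2\tau_l^2\,\bbE\|G_{jl}\|^2
\lesssim\frac{\rho^4m}n
\lesssim\frac{\sigsum^2\sigmax^2}n+\frac{\sigsum^4}{n^2}.
\end{align*}
Let $a=\sigsum/\sqrt{n\lambda}$, and note that $a\le\mathcal R$. We may assume
$a\le1$, since otherwise the theorem is trivial. Taking square roots and using
\eqref{eq:split},
\begin{equation}\label{eq:offdiag}
\bbE\|\Delta(Z)\|/\lambda\lesssim\mathcal R+a^2\le2\mathcal R.
\end{equation}

\medskip\noindent\textbf{Step 3.} We apply Theorem \ref{th:det} on the event
$\mathcal A=\{\|G_{\gamma\gamma}\|\le1/2\}$. If $C_1$ is large enough, Lemma
\ref{lm:iso} and $n\ge C_1r$ give $\bbP(\mathcal A^c)\le4e^{-cn}$. On $\mathcal A$,
\[
\tfrac12U\Lambda U^\top\preceq M\preceq\tfrac32U\Lambda U^\top.
\]
Thus $M$ has the same column space as $U$, $\lambda_r(M)\ge\lambda/2$, and
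$\beta\le3\kappa I(U)r/p\le3\cdot10^{-6}<400^{-2}$. Consequently
\[
\bbE\|\sin\Theta(\widehat U,U)\|\le\frac{8\,\bbE\|\Delta(Z)\|}{\lambda}+3^{-T}+4e^{-cn},
\]
and \eqref{eq:offdiag} yields \eqref{eq:general}.

Finally, enlarge $C_1$ so that $C_1\ge1/c$. The additional hypotheses give
$3^{-T}\le a$ and $e^{-cn/2}\le\sigsum/\sqrt\lambda$. Since also
$e^{-cn/2}\lesssim n^{-1/2}$, we have $e^{-cn}\lesssim a$. As $a\le\mathcal R$ and the
loss is at most $1$, \eqref{eq:main} follows. \qed

\subsection{Proof of Theorem \ref{th:det}}\label{sec:proof2}

Scale so that $\lambda_r(M)=1$, and put
\[
\delta=\|\Delta(Z)\|,\qquad \eta=\max_i\|U^\top e_i\|,\qquad
d_t=\max_i|N^{(t)}_{ii}-M_{ii}|.
\]
We may assume $\delta\le1/4$, since otherwise the right side of \eqref{eq:det}
exceeds $1$. The hypothesis reads $\eta^2\|M\|=\beta\le400^{-2}$. It gives
$\eta\le1/400$ and $d_0=\max_i|M_{ii}|\le\beta$.

In Steps 1 and 2, fix $t$ with $d_t\le1/6$, and write $L=\widetilde N^{(t)}$ and
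$F=N^{(t)}-M$. Since $\Delta(F)=\Delta(Z)$,
\begin{equation}\label{eq:F}
\|F\|\le\delta+d_t\le\tfrac5{12},\qquad
(F^2)_{ii}=\|\Delta(Z)e_i\|^2+F_{ii}^2\le\delta^2+d_t^2.
\end{equation}

\medskip\noindent\textbf{Step 1.} We compare $L$ with $F^2$ on the kernel of $M$.
Take an eigendecomposition $N^{(t)}=\sum_ja_ju_ju_j^\top$ with
$|a_1|\ge|a_2|\ge\cdots$. By Weyl's inequality, $|a_r|\ge7/12>\|F\|\ge|a_{r+1}|$.
Hence $L=\sum_{j\le r}a_ju_ju_j^\top$, the vectors $u_1,\ldots,u_r$ span the column
space of $\widehat U^{(t)}$, and $\|L-M\|\le|a_{r+1}|+\|F\|\le2\|F\|$.

If $Mx=0$, then $N^{(t)}x=Fx$, so $\sum_{j\le r}a_j^2(u_j^\top x)^2\le\|Fx\|^2$.
Because $|a_j|\ge7/12$ for $j\le r$, it follows that
\begin{equation}\label{eq:kernel}
\|(\widehat U^{(t)})^\top x\|\le\tfrac{12}7\|Fx\|
\quad\text{and}\quad
|x^\top Lx|\le\tfrac{12}7\|Fx\|^2\qquad(x\in\ker M).
\end{equation}

\medskip\noindent\textbf{Step 2.} We pass from the kernel to the diagonal. For either
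choice of sign, let
\[
B=\pm(L-M)-\tfrac{12}7F^2.
\]
Then $\|B\|\le2\|F\|+\frac{12}7\|F\|^2\le3\|F\|$, and $x^\top Bx\le0$ on $\ker M$ by
\eqref{eq:kernel}. Take $x=e_i-UU^\top e_i\in\ker M$. Since $\|x\|\le1$ and
$\|e_i-x\|\le\eta$,
\[
B_{ii}=x^\top Bx+(e_i-x)^\top B(e_i+x)\le2\eta\|B\|\le6\eta\|F\|.
\]
The diagonal of $N^{(t+1)}$ is that of $L$. Using both signs and \eqref{eq:F}, we get
\begin{equation}\label{eq:rec}
d_{t+1}\le\tfrac{12}7(\delta^2+d_t^2)+6\eta(\delta+d_t)
\le\big(\tfrac37+6\eta\big)\delta+\big(\tfrac27+6\eta\big)d_t
\le\tfrac49\delta+\tfrac13d_t,
\end{equation}
where we used $\delta\le1/4$, $d_t\le1/6$ and $6\eta\le1/63$.

\medskip\noindent\textbf{Step 3.} We iterate. The right side of \eqref{eq:rec} is at
most $\frac19+\frac1{18}=\frac16$, and $d_0\le\frac16$. By induction, Steps 1 and 2
apply for every $t$, and $d_t\le\frac23\delta+3^{-t}\beta$. The first inequality in
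\eqref{eq:kernel} now gives
\[
\|\sin\Theta(\widehat U^{(t)},U)\|\le\tfrac{12}7(\delta+d_t)
\le\tfrac{20}7\delta+\tfrac{12}7\beta\,3^{-t},
\]
which implies \eqref{eq:det}. The last assertion of the theorem holds because
$3^{-t}\le\delta$ when $t\ge\log(1/\delta)$. \qed

\appendix
\section{A Technical Lemma}\label{sec:lemma}

The following is the classical net bound for isotropic vectors
(see \cite[Theorem 5.39]{Ver}), written for the centered sample covariance matrix.

\begin{Lemma}\label{lm:iso}
Let $w_1,\ldots,w_n\in\bbR^q$ be i.i.d.\ isotropic $K$-sub-Gaussian vectors, where
$n\ge2$ and $q\le2n$. Put $G=(n-1)^{-1}\sum_k(w_k-\bar w)(w_k-\bar w)^\top-I$. Then
\[
\bbP(\|G\|>u)\le4\cdot9^qe^{-cn\min(u,u^2)}\quad(u>0),
\qquad \bbE\|G\|^2\le Cq/n.
\]
\end{Lemma}

\begin{proof}
For a unit vector $v$, put $z_k=v^\top w_k$. Then
\[
(n-1)\,v^\top Gv=\sum_k(z_k^2-1)-\big((\sqrt n\,\bar z)^2-1\big).
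\]
The variable $\sqrt n\,\bar z$ has second moment $1$, and its $\psi_2$ norm is at most
$C$ by (F1). Apply (F2) with $x=(n-1)u/4\ge nu/8$, once to $z_1,\ldots,z_n$ and once
to the single variable $\sqrt n\,\bar z$. This gives
$\bbP(|v^\top Gv|>u/2)\le4e^{-cn\min(u,u^2)}$. A union bound over the set in (F3)
proves the tail estimate.

That estimate shows that $V=cn\min(\|G\|,\|G\|^2)$ satisfies
$\bbP(V>x)\le e^{4q-x}$. Hence $\bbE V\lesssim q$ and $\bbE V^2\lesssim q^2$. Since
$\|G\|^2\le V/(cn)+V^2/(cn)^2$ and $q\le2n$, the moment bound follows.
\end{proof}

\end{document}
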